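\documentclass[prd,aps,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Multistep DBT and the classification of rational potentials with equidistant spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multistep Darboux-B\"{a}cklund transformations (DBT) are known to give regular rational potentials strictly isospectral to the isotonic oscillator. We prove the converse. Every real rational potential with an equidistant spectrum on a half-line is produced by a chain of the $L1$ series, with a parameter $\alpha>-1$ and a set of indices that are uniquely determined. On the whole line the only such potential is the harmonic oscillator. Nothing is assumed about parity, poles, monodromy or the form of the eigenfunctions. This answers a question of Chalykh and Veselov. More generally, a real rational potential growing like $\omega^2x^2/4$ comes from the isotonic oscillator by rational DBT as soon as its levels in one progression $c+2\omega\mathbb{Z}$ have a divergent sum of reciprocals. As a consequence, for rational potentials an equidistant spectrum forces shape invariance.
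\end{abstract}

\maketitle

\section{Introduction}

Since the discovery of the exceptional orthogonal polynomials \cite{gomez} and of the associated potentials \cite{quesne}, it is known that the isotonic oscillator shares its equidistant spectrum with many other rational potentials. Grandati \cite{grandati} showed that chains of Darboux-B\"{a}cklund transformations (DBT) of any length, based on the $L1$ and $L2$ series of unphysical eigenfunctions, give regular, strictly isospectral and shape invariant extensions under suitable inequalities on the parameters. Parallel constructions are given in \cite{gomez2,odakesasaki}. Dur\'{a}n and P\'{e}rez \cite{duran,duranperez} then obtained a necessary and sufficient condition for regularity, and Odake \cite{odake} showed that mixed chains can be replaced by $L1$ chains. These results describe what the construction produces. They leave open whether it produces everything.

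The known converses start from an algebraic hypothesis. Oblomkov \cite{oblomkov} classified the monodromy-free rational potentials of quadratic growth, and Refs.~\cite{ggm,bochner} classify operators that have polynomial eigenfunctions of almost all degrees. Very recently Masoero and Ruzza \cite{masoero} computed the spectral determinants of the Laguerre Wronskian potentials, and Zhou \cite{zhou} proved their conjecture that these exhaust the even extensions with trivial monodromy away from the origin.

The purely spectral problem was posed by Chalykh and Veselov \cite{chalykh}. Having determined the rational isochronous potentials of classical mechanics, they asked for all rational potentials with an equidistant spectrum on a half-line, and conjectured the answer $Ax^2+B/x^2$. The extensions just mentioned show that this list is too short. Without rationality the isospectral class of the oscillator is infinite dimensional \cite{mckean}, and general inverse spectral theory does not single out its rational members.

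In the present article we solve this problem, on any interval and for any self-adjoint boundary condition. Evenness and trivial monodromy are obtained as conclusions. The proof rests on the following observation. Once the relevant Gamma factors are removed, the solutions recessive at infinity grow only like $e^{C\sqrt{|E|}}$ in a half-plane of the energy $E$. A relation between them that holds at enough points of an arithmetic progression must therefore hold identically. Used once at positive and once at negative energies, this determines a Stokes multiplier up to finitely many zeros, and that multiplier determines the potential.

The paper is organized as follows. We first recall the DBT and the $L1$ chains, and state the classification. Next we establish the properties of the Stokes multipliers and show how a chain of DBT is reconstructed from one of them. We then treat the spectra that are equidistant above some level, and afterwards those that are strictly equidistant. We end with shape invariance.

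\section{Darboux-B\"{a}cklund transformations and the isotonic oscillator}

Let $\varphi$ be a nonzero solution, for $E=\mathcal{E}$, of
\begin{equation}
-\psi''+V\psi=E\psi . \label{EdS}
\end{equation}
Its Riccati-Schr\"{o}dinger (RS) function $w=-\varphi'/\varphi$ satisfies $w^2-w'=V-\mathcal{E}$. The DBT with seed $\varphi$ replaces $V$ by $\widetilde V=V+2w'$. The operator $A=d/dx+w$ sends solutions for $V$ to solutions for $\widetilde V$. With $W(f,g)=fg'-f'g$, two solutions of energy $E$ satisfy
\begin{equation}
W(Af,Ag)=(E-\mathcal{E})\,W(f,g). \label{WA}
\end{equation}

We choose units in which the frequency is $\omega=2$, and write the isotonic potential as
\begin{equation}
V_\alpha(x)=x^2+\frac{\alpha^2-1/4}{x^2}-2(\alpha+1),\qquad \alpha\in\mathbb{R}.
\end{equation}
A \emph{descendant} of $V_\alpha$ is a potential obtained from $V_\alpha+\mathrm{const}$ by a finite chain of DBT whose RS functions are odd and rational. Descendants may have real poles.

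\begin{lemma}\label{desc}
A descendant $U$ of $V_\alpha$ is even and rational, with poles of order at most two. It satisfies $U=x^2+\mathrm{const}+O(x^{-2})$ at infinity and $U=(\beta^2-1/4)x^{-2}+O(1)$ at the origin, with $\beta\in\alpha+\mathbb{Z}$. For every $E$, all the solutions are meromorphic at every point $x\neq0$.
\end{lemma}

\begin{pf}
These properties hold for $V_\alpha$. If they hold for $U$, the RS equation shows that an odd rational $w$ has only simple poles, with $w=\pm x+O(1/x)$ at infinity and $w=-(1/2\pm\beta)/x+O(x)$ at the origin. Hence $U+2w'$ has the stated form, with $\beta\pm1$ in place of $\beta$. For $E\neq\mathcal{E}$ all its solutions are of the form $Af$, so the local monodromy at $x\neq0$ is trivial. By continuity the same holds for $E=\mathcal{E}$. At a regular singular point this makes the solutions meromorphic.
\end{pf}

Let $U$ be a real descendant without pole on $]0,+\infty[$, and let $\beta>-1$ satisfy $x^2U\to\beta^2-1/4$ at the origin. We denote by $f_\beta(x,E)=x^{\beta+1/2}(1+O(x^2))$ the Frobenius solution, in which the last factor is a power series in $x^2$. We denote by $H_\beta[U]$ the self-adjoint operator on $]0,+\infty[$ whose boundary condition at $0$ is the one satisfied by $f_\beta$. For $\beta\geq0$ it is the Friedrichs extension, and for $\beta\geq1$ no boundary condition is needed. For $\alpha>-1$, the operator $H_\alpha[V_\alpha]$ has the Laguerre eigenfunctions and the spectrum $\{4n:n\geq0\}$.

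\section{The L1 chains and the classification}

The seeds of the $L1$ series and their energies are
\begin{equation}
\phi_n=x^{\alpha+1/2}e^{x^2/2}L_n^\alpha(-x^2),\qquad \mathcal{E}_n=-4(n+\alpha+1).
\end{equation}
For a finite set $\mathbf{n}=\{n_1<\dots<n_m\}$, the corresponding chain leads by Crum's formula \cite{crum} to
\begin{equation}
V_\alpha^{\mathbf n}=V_\alpha-2\big(\log W(\phi_{n_1},\dots,\phi_{n_m})\big)'',\qquad V_\alpha^{\emptyset}=V_\alpha .
\end{equation}
The next statement is known: see \cite{grandati} for $\alpha\geq1/2$ and \cite{duran} in general. We recall the argument of \cite{grandati}, because we need the whole range.

\begin{proposition}\label{direct}
For $\alpha>-1$, the potential $V_\alpha^{\mathbf n}$ has no pole on $]0,+\infty[$, and $H_{\alpha+m}[V_\alpha^{\mathbf n}]$ has the spectrum $\{4n:n\geq0\}$.
\end{proposition}

\begin{pf}
Suppose that at some step the remaining seeds are nodeless multiples of $f_\beta$, $\beta>-1$, of the form $x^\rho e^{x^2/2}r(x^2)$ with $r$ rational. This is true initially, since $L_n^\alpha(-x^2)>0$. The DBT based on one of them, $\varphi$, gives a potential regular on $]0,+\infty[$, and
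\[
Af_\beta=\frac{\mathcal{E}-E}{\varphi}\int_0^x\varphi f_\beta\,dx=\frac{\mathcal{E}-E}{2\beta+2}\,\widetilde f_{\beta+1}.
\]
So the other seeds keep the same properties, with $\beta+1$ in place of $\beta$. Since $A$ also preserves decay at $+\infty$, the two operators have the same eigenvalues $E\neq\mathcal{E}$. The energy $\mathcal{E}$ is an eigenvalue of neither, because $\varphi$ grows at infinity and $1/\varphi$ is not a multiple of $\widetilde f_{\beta+1}$.
\end{pf}

In the two theorems below, $V$ is any real rational function and $I$ is an open interval containing none of its poles. The operator $H$ is any self-adjoint realization of $-d^2/dx^2+V$ in $L^2(I)$ that is bounded below and has a discrete spectrum $E_0\leq E_1\leq\dots$. Two operators are \emph{equivalent} if they differ by a real affine change of $x$, a positive factor and an additive real constant.

\begin{theorem}\label{T1}
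The following conditions are equivalent.
\begin{itemize}
\item[(a)] $E_{n+1}-E_n$ is constant for large $n$.
\item[(b)] For some $N\geq1$, $E_{n+N}-E_n$ is constant for large $n$.
\item[(c)] $I$ is unbounded, $V\sim\omega^2x^2/4$ at infinity with $\omega>0$, and for some real $c$
\[
\sum_{E_n\in c+2\omega\mathbb{Z}}\frac{1}{1+|E_n|}=\infty .
\]
\item[(d)] Up to equivalence, $V$ is a descendant of an isotonic potential, and either $I=\mathbb{R}$, or $I=\,]0,+\infty[$ and $H=H_\beta[V]$ for some $\beta>-1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
The difference $E_{n+1}-E_n$ is constant for all $n\geq0$ if and only if $H$ is equivalent either to the harmonic oscillator on $\mathbb{R}$, or to
\[
H_{\alpha+m}[V_\alpha^{\mathbf n}],\qquad \alpha>-1,\quad m\geq0,\quad 1\leq n_1<\dots<n_m .
\]
In the second case $\alpha$ and $\mathbf{n}$ are uniquely determined by $H$.
\end{theorem}

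By the uniqueness, no value $\alpha>-1$ can be dispensed with. For instance, $\alpha=-1/2$ and $\mathbf n=\{1\}$ give $x^2-3+8(2x^2-1)/(2x^2+1)^2$ with the Dirichlet condition. Theorem \ref{T2} also shows where the conjecture of \cite{chalykh} is correct. If all the poles of $V_\alpha^{\mathbf n}$ are real, then it has no pole other than $0$, so it is isotonic by Lemma \ref{desc}. The conjecture thus holds for potentials with real poles only.

\section{Stokes multipliers}

\subsection{General elements}

Let $\mathcal{Q}$ be the set of germs at infinity $V=x^2+c+q(x)$, where $q$ is holomorphic in some region $|x|\geq R$ and $q(\infty)=0$. Complex coefficients are allowed. We put
\[
\lambda=\frac{E-c}{4},\qquad u=e^{2\pi i\lambda},\qquad \epsilon_k=(-1)^k,\qquad t_k=e^{i\pi(\epsilon_k\lambda-1/4)},\qquad t=t_0 ,
\]
so that $t^2=-iu$ and $t_{\pm1}=-i/t$.

We use the classical recessive solutions \cite{sibuya,olver}. For each $k\in\mathbb{Z}$ there is a unique solution $y_k(x,\lambda)$ of Eq.~(\ref{EdS}) on the universal cover of $|x|>R$ such that
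\begin{equation}
y_k\sim\xi^{2\epsilon_k\lambda-1/2}e^{-\xi^2/2},\qquad \xi=e^{-i\pi k/2}x\to\infty ,
\end{equation}
in the closed subsectors of $|\arg\xi|<3\pi/4$. It is entire in $\lambda$, and its asymptotics can be differentiated. As a function of $\xi$ and $\epsilon_k\lambda$, it is the solution $y_0$ of the rotated potential $\epsilon_kV(i^k\xi)\in\mathcal{Q}$. The asymptotics give
\begin{equation}
W(y_k,y_{k+1})=2i^{-k}e^{i\pi(\epsilon_k\lambda+1/4)}. \label{W01}
\end{equation}
The Stokes multipliers $s_k=\frac12i^{k-1}W(y_{k-1},y_{k+1})$ therefore satisfy
\begin{equation}
s_ky_k=t_ky_{k-1}+t_k^{-1}y_{k+1}. \label{three}
\end{equation}
Relations of this type are the basis of the ODE/IM correspondence \cite{dorey}. Taking the Wronskian of the relations $k=-1$ and $k=1$, we obtain
\begin{equation}
s_{-1}s_0s_1=us_1+u^{-1}s_{-1}+\sigma,\qquad \sigma=\frac{1}{2i}W(y_{-2},y_2). \label{triple}
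\end{equation}
If $V$ is real, then $y_{-k}(x,\lambda)=\overline{y_k(\bar x,\bar\lambda)}$, so that $s_{-1}=\overline{s_1}$ for real $\lambda$. If $V$ is even, then $y_{k+2}(x)=y_k(e^{-i\pi}x)$ and $s_{k+2}=s_k$.

We write $Z_k(V)$ for the divisor of the zeros of $s_k$ in the $E$-plane, that is, the zeros counted with multiplicity, and $[E]$ for a single point. For $V_\alpha$ we have $y_0=x^{-1/2}W_{\lambda,\alpha/2}(x^2)$, and the connection formula for Whittaker functions \cite[\S13.14]{dlmf} gives
\begin{equation}
s_0(\lambda)=s_1(-\lambda)=\frac{2\pi}{\Gamma(\lambda+b)\Gamma(\lambda+1-b)},\qquad s_0s_1=2\cos2\pi\lambda-2\cos2\pi b,\qquad b=\frac{1+\alpha}{2}. \label{iso}
\end{equation}

\subsection{Behaviour at large energy}

Let $\Sigma_k$ be the sector $|\arg(-\epsilon_k\lambda)|\leq3\pi/4$, and put $\kappa=2\sqrt{-\epsilon_k\lambda}$ there.

\begin{lemma}\label{wkb}
Let $V\in\mathcal{Q}$.
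\begin{itemize}
\item[(i)] Fix $\xi$, with $|\arg\xi|\leq\pi/2$ and $|\xi|>R$. Uniformly as $\lambda\to\infty$ in $\Sigma_k$,
\[
y_k=\frac{\sqrt\pi\,e^{-\kappa\xi}}{\Gamma(3/4-\epsilon_k\lambda)}(1+o(1)),\qquad \frac{dy_k}{d\xi}=-\kappa y_k(1+o(1)).
\]
\item[(ii)] After continuation along any fixed path on which $V$ is holomorphic, $\Gamma(3/4-\epsilon_k\lambda)y_k$ and its $x$-derivative are $O(e^{C\sqrt{|\lambda|}})$ as $\lambda\to\infty$ in $\Sigma_k$.
\item[(iii)] $s_k\sim2\pi/\Gamma(1/2+\epsilon_k\lambda)^2$ as $\lambda\to\infty$ in $\Sigma_{k+1}$.
\item[(iv)] At fixed $x$, the entire functions $y_k$, $y_k'$ and $s_k$ have order at most one.
\end{itemize}
\end{lemma}

\begin{pf}
By rotation we may take $k=0$. The equation reads $y''=(p+q)y$ with $p=x^2+\kappa^2$. The ray $x=\xi+r$, $r\geq0$, stays in $|x|>R$, and on it $p=r^2+\kappa^2+O(1+r)$. Since $|\arg\kappa^2|\leq3\pi/4$, for large $\kappa$ we have $|p|\asymp r^2+|\kappa|^2$ and $|\arg p|\leq4\pi/5$. Thus $\mathrm{Re}\int p^{1/2}dx$ increases along the ray.

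On such a path the Liouville-Green theorem \cite[Ch.~6, Thm.~11.1]{olver} provides a solution $\ell\,(1+\delta)$, where
\[
\ell=p^{-1/4}\exp\Big(-\int_0^xp^{1/2}dx\Big),\qquad |\delta|,\ |p^{-1/2}\delta'|\leq e^{\mathcal V}-1,\qquad \mathcal{V}=\int_x^\infty\big|p^{-1/4}(p^{-1/4})''-qp^{-1/2}\big|\,|dx| .
\]
As $q=O(1/(1+r))$, we have $\mathcal{V}=O(|\kappa|^{-1}\log|\kappa|)$. Hence $y_0=K\ell\,(1+\delta)$, where $K$ is the limit of $x^{2\lambda-1/2}e^{-x^2/2}/\ell$ at infinity. This limit depends neither on $q$ nor on the horizontal ray. For $q=0$ the argument also applies at $\xi=0$, where Weber's solution equals $\sqrt\pi/\Gamma(3/4-\lambda)$. This determines $K$ up to a factor $1+o(1)$. Since $\ell(\xi)=\kappa^{-1/2}e^{-\kappa\xi}(1+o(1))$, we obtain (i).

Transport along a fixed path costs a factor $O(e^{C\sqrt{|\lambda|}})$ by Gronwall's inequality, which gives (ii). Applying (i) to $y_{\pm1}$ at a real point $x>R$ gives $s_0\sim2\pi\sqrt\lambda/\Gamma(3/4+\lambda)^2$, which is (iii). Finally, $y_0$ and $y_0'$ are $\exp O(|\lambda|\log|\lambda|)$ in $\Sigma_0$ by (ii). The same bound holds in $\Sigma_1$ by Eq.~(\ref{three}), (ii) and (iii). This proves (iv).
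\end{pf}

We combine these bounds with a classical uniqueness principle.

\begin{lemma}\label{blaschke}
Let $F$ be holomorphic and $O(e^{C\sqrt{|\lambda|}})$ in the half-plane $\pm\mathrm{Re}\,\lambda\geq1$. If $F$ vanishes at distinct real points $\lambda_j\to\pm\infty$ with $\sum1/|\lambda_j|=\infty$, then $F=0$.
\end{lemma}

\begin{pf}
The function $Fe^{-2C\sqrt{\pm\lambda}}$ is bounded in the half-plane, and its zeros violate the Blaschke condition \cite{levin}.
\end{pf}

\subsection{One multiplier determines the potential}

The proof of the next lemma adapts Bennewitz's proof of the Borg-Marchenko theorem \cite{bennewitz}.

\begin{lemma}\label{unique}
If $V,\widetilde V\in\mathcal{Q}$ and $Z_0(V)=Z_0(\widetilde V)$, then $V=\widetilde V$.
\end{lemma}

\begin{pf}
By Hadamard's theorem, $\widetilde s_0/s_0$ is the exponential of an affine function of $E$. By Lemma \ref{wkb}(iii) it is asymptotic to $\lambda^{(\widetilde c-c)/2}$ in $\Sigma_1$. Hence $\widetilde c=c$ and $\widetilde s_0=s_0$.

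Fix a large real $x$. Eq.~(\ref{three}) with $k=0$ is now the same for both potentials, so
\[
G(\lambda):=\frac{y_0\widetilde y_1-y_1\widetilde y_0}{W(y_0,y_1)}=\frac{y_0\widetilde y_{-1}-y_{-1}\widetilde y_0}{W(y_0,y_{-1})}.
\]
This function is entire, of order at most one. On the rays $\arg\lambda=-\pi/3$ and $-2\pi/3$, Lemma \ref{wkb}(i) says that, apart from their Gamma factors, $y_0,\widetilde y_0$ behave as $e^{-2x\sqrt{-\lambda}}$ and $y_1,\widetilde y_1$ as $e^{2x\sqrt{-\lambda}}$. The first expression then gives $G=O(|\lambda|^{-1/2})$. The second expression gives the same bound on the two conjugate rays.

The four rays cut the plane into sectors of opening less than $\pi$. By the Phragm\'{e}n-Lindel\"{o}f principle and Liouville's theorem, $G=0$. Thus $y_1/y_0=\widetilde y_1/\widetilde y_0$ for all large $x$. Differentiating and using Eq.~(\ref{W01}), we find $y_0^2=\widetilde y_0^2$, and so $V=\widetilde V$.
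\end{pf}

The effect of a DBT on the multipliers is simple. For Laguerre Wronskians they are computed explicitly in \cite{masoero}.

\begin{lemma}\label{step}
Let $V\in\mathcal{Q}$, and let $w$ be an RS function of energy $\mathcal{E}$ that is meromorphic at infinity, so that $w=\pm x+O(1/x)$. Then $\widetilde V=V+2w'$ belongs to $\mathcal{Q}$, and
\[
Z_0(\widetilde V)=Z_0(V)\pm[\mathcal{E}],\qquad Z_1(\widetilde V)=Z_1(V)\mp[\mathcal{E}].
\]
\end{lemma}

\begin{pf}
The function $Ay_k$ is recessive where $y_k$ is, so $Ay_k=a_k(E)\widetilde y_k$. Take $w\sim-x$. For even $k$ we have $Ay_k\sim-2xy_k$, so $a_k$ is a nonzero constant. For odd $k$, Eqs.~(\ref{WA}) and (\ref{W01}) then show that $a_k/(E-\mathcal{E})$ is entire and has no zero. The result follows from $a_{k-1}a_{k+1}\widetilde s_k=(E-\mathcal{E})s_k$. When $w\sim x$, the two parities of $k$ are exchanged.
\end{pf}

In particular, by Eq.~(\ref{iso}),
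\begin{equation}
Z_0(V_\alpha^{\mathbf n})=\sum_{n\geq0}[-4(n+1)]+\sum_{n\geq0,\ n\notin\mathbf n}[-4(n+\alpha+1)]. \label{ZL1}
\end{equation}

\section{Reconstruction of a chain of DBT}

The following result is the central step. Its hypothesis concerns only the germ of $V$ at infinity.

\begin{proposition}\label{key}
Let $V\in\mathcal{Q}$ be real and let $b\in\mathbb{R}$. Suppose that $s_0$ vanishes at distinct points $\lambda_j\to-\infty$ of $b+\mathbb{Z}$ with $\sum1/|\lambda_j|=\infty$. Then
\begin{equation}
s_0s_1=2\cos2\pi\lambda-2\cos2\pi b , \label{product}
\end{equation}
and $V$ is a descendant of $V_{2b-1}$.
\end{proposition}

\begin{pf}
\emph{1) The potential is even.} Put $u_0=e^{2\pi ib}$. The function $u_0s_1+u_0^{-1}s_{-1}+\sigma$ is a constant linear combination of Wronskians of $y_{-2},y_0,y_2$. By Lemma \ref{wkb}(ii), its product with $\Gamma(3/4-\lambda)^2$ has the growth required by Lemma \ref{blaschke} in the left half-plane. By Eq.~(\ref{triple}) it vanishes at the $\lambda_j$. It therefore vanishes identically, and Eq.~(\ref{triple}) becomes
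\begin{equation}
s_0=(u-u_0)\left(\frac{1}{s_{-1}}-\frac{1}{uu_0s_1}\right). \label{factor}
\end{equation}
Since $s_0$ is entire, $s_1$ and $s_{-1}$ have the same zeros, with the same multiplicities, outside $b+\mathbb{Z}$. They also have the same real zeros, with the same multiplicities, because they are conjugate on the real axis.

Now $s_{\pm1}(\lambda)$ is the multiplier $s_0(-\lambda)$ of the potential $-V(\pm ix)$. Lemma \ref{unique} gives $V(ix)=V(-ix)$. So $V$ is even, $s_1=s_{-1}$, and Eq.~(\ref{factor}) reduces to Eq.~(\ref{product}).

\emph{2) Only finitely many zeros have to be moved.} Let $\Lambda$ be the divisor, in the $E$-plane, of the right-hand side of Eq.~(\ref{product}). It is supported on the real axis. Let $U_0=V_{2b-1}+\mathrm{const}$ have the same constant $c$ as $V$. By Eqs.~(\ref{iso}) and (\ref{product}), $Z_0+Z_1=\Lambda$ for both $V$ and $U_0$. By Lemma \ref{wkb}(iii), $s_0$ has no large positive zero and $s_1$ has no large negative zero. Hence $Z_0(V)$ and $Z_0(U_0)$ differ at finitely many points only.

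\emph{3) Each move is a rational DBT.} Let $U$ be a descendant of $U_0$. By Lemma \ref{step}, $Z_0(U)+Z_1(U)=\Lambda$. Suppose that $Z_0(U)$ and $Z_0(V)$ have different multiplicities at $\mathcal{E}$. We choose a seed $\varphi$ among the solutions for $U$ at this energy.
\begin{itemize}
\item If the multiplicity is larger for $U$, then $s_0$ vanishes at $\mathcal{E}$, so $y_{-1}\propto y_1$. We take $\varphi=y_{-1}$.
\item If it is smaller for $U$, then $\mathcal{E}$ belongs to $Z_1(U)$, so $y_0\propto y_2$. We take $\varphi=y_0$.
\end{itemize}
As $U$ is even, in both cases $\varphi(e^{-i\pi}x)\propto\varphi(x)$. By Lemma \ref{desc}, $w=-\varphi'/\varphi$ is then a single-valued odd meromorphic function on $\mathbb{C}\setminus\{0\}$. It is asymptotic to $-x$ in the first case and to $x$ in the second, in a sector of opening greater than $\pi$, and hence in all directions. At the regular singular point $0$, the solution $\varphi$ is an eigenvector of the monodromy, so $w$ has at most a simple pole there. Thus $w$ is rational.

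By Lemma \ref{step}, this DBT reduces by one the difference of multiplicities at $\mathcal{E}$ and changes no other. After finitely many steps $Z_0(U)=Z_0(V)$, and Lemma \ref{unique} gives $U=V$.
\end{pf}

The identification of rational seeds with zeros of a Stokes multiplier is also used, in the monodromy-free setting, in \cite{zhou}. When $\alpha=2b-1$ is not an integer, $\Lambda$ is simple and no energy is used twice. Crum's formula then expresses $V$ through a Wronskian of functions $x^{1/2\pm\alpha}e^{-x^2/2}L_n^{\pm\alpha}(x^2)$ and $x^{1/2\pm\alpha}e^{x^2/2}L_n^{\pm\alpha}(-x^2)$. For integer $\alpha$ the chain may be confluent.

\section{Spectra equidistant above some level}

In this section we prove Theorem \ref{T1}. The implication (a)$\Rightarrow$(b) is trivial.

\subsection{Growth of the potential}

Cutting $I$ at finitely many points, or changing the boundary conditions, alters the number of levels below $E$ by a bounded amount. A bounded piece $J$ contributes
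\begin{equation}
\frac{|J|}{\pi}\sqrt E\,(1+o(1)). \label{weyl}
\end{equation}
This Weyl law remains true when an endpoint $x_0$ is a pole. Indeed, semiboundedness means that the equation is nonoscillatory at $x_0$. For rational $V$ this forces $V\geq-\frac14|x-x_0|^{-2}-C|x-x_0|^{-1}$ near $x_0$. Sturm comparison with this Coulomb potential on an arbitrarily short interval at $x_0$, and with constants elsewhere, gives Eq.~(\ref{weyl}).

At an infinite endpoint the hypotheses on $H$ force $V\to+\infty$, so $V\asymp|x|^p$ with $p\geq1$. The contribution of that end is asymptotic to $\pi^{-1}\int\sqrt{(E-V)_+}\,dx\asymp E^{1/2+1/p}$ \cite{titchmarsh}. For $V\sim\omega^2x^2/4$ it is asymptotic to $E/2\omega$.

Under (b) the counting function grows linearly. So $I$ is unbounded and $V\sim\omega^2x^2/4$ for some $\omega>0$. The constant $E_{n+N}-E_n$ is then $2N\omega$ on a half-line and $N\omega$ on the line. For large $n$, the levels $E_{n+2Nj}$, $j\geq0$, form an arithmetic progression inside one class modulo $2\omega$. This proves (b)$\Rightarrow$(c).

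Assume now (c). Up to equivalence, $V\in\mathcal{Q}$ and $I$ is unbounded on the right. The spectrum is simple. In the variable $\lambda$, there is a real $b$ such that the positive eigenvalues in $b+\mathbb{Z}$ have a divergent sum of reciprocals. We put $u_0=e^{2\pi ib}$ and $\eta=iu_0$, so that $t^2=-\eta$ on $b+\mathbb{Z}$.

\subsection{Half-line case}

Let $I=\,]x_0,+\infty[$ and fix $x_*>\max(R,x_0)$. We need a real entire family $f(x,\lambda)$ of nonzero solutions that satisfy the condition at $x_0$ (square integrability in the limit point case), with
\[
|f(x_*,\lambda)|+|f'(x_*,\lambda)|=O(e^{C\sqrt{|\lambda|}}).
\]
It is constructed as in \cite{kst}. The logarithmic derivative at $x_*$ of the admissible solution is, up to sign, a meromorphic Herglotz function. Its zeros and poles are the eigenvalues on $]x_0,x_*[$ for the Neumann and Dirichlet conditions at $x_*$. By Krein's theorem \cite[Lecture 27]{levin} and Eq.~(\ref{weyl}), it is a constant multiple of the quotient of the two canonical products of genus zero. These products are $O(e^{C\sqrt{|\lambda|}})$, and we take them, with the constant, as Cauchy data.

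Put $d_k=W(f,y_k)$. The Green function has the diagonal $-fy_0/d_0$, so the zeros of $d_0$ are simple and are exactly the eigenvalues. By Eq.~(\ref{three}),
\[
ts_0d_0=t^2d_{-1}+d_1 .
\]
Hence $d_1-\eta d_{-1}$ vanishes at the eigenvalues in $b+\mathbb{Z}$. By Lemma \ref{wkb}(ii), Lemma \ref{blaschke} applies to $\Gamma(3/4+\lambda)(d_1-\eta d_{-1})$ in the right half-plane. We conclude that, identically,
\begin{equation}
d_1=\eta\,d_{-1},\qquad ts_0d_0=(1-u/u_0)\,d_1 . \label{d1}
\end{equation}
At the points of $b+\mathbb{Z}$ below the spectrum $d_0\neq0$, so $s_0=0$. By Proposition \ref{key}, $V$ is a descendant of an isotonic potential. Moreover, Eq.~(\ref{product}) reads $s_0s_1=(1-u/u_0)(u^{-1}-u_0)$, which together with Eq.~(\ref{d1}) gives
\begin{equation}
s_1d_1=t\,(u^{-1}-u_0)\,d_0 . \label{d0}
\end{equation}

We next locate the endpoint. For large $\lambda$ in $\Sigma_1$, the solutions $y_{\pm1}$ are independent, and $f\propto y_1-\eta y_{-1}$ by Eq.~(\ref{d1}). The large Dirichlet eigenvalues on $]x_0,x_*[$ are thus the roots of $y_1(x_*)/y_{-1}(x_*)=\eta$. By Lemma \ref{wkb}(i), this quotient is $e^{4ix_*\sqrt\lambda}(1+o(1))$. Rouch\'{e}'s theorem shows that the number of roots below $E$ is asymptotic to $x_*\sqrt E/\pi$. Comparing with Eq.~(\ref{weyl}), we get $x_0=0$.

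It remains to identify the boundary condition. Let $T$ be the half-turn $y(x)\mapsto y(e^{-i\pi}x)$. It acts on the solutions, sends $y_k$ to $y_{k+2}$, and changes the sign of Wronskians. By Lemma \ref{desc} it may be performed along a small circle as well as a large one. Since $t(u^{-1}-u_0)=t_1+\eta t_1^{-1}$, comparison of Eq.~(\ref{d0}) with Eq.~(\ref{three}) for $k=1$ gives $d_2=\eta d_0$. So $W(f,Ty)=\eta W(f,y)$ for $y=y_{-1}$ and $y=y_0$, and therefore for every solution $y$. Taking $y=f$, we see that $f$ is an eigenvector of $T$.

Write $V=(\beta^2-1/4)x^{-2}+O(1)$ at the origin, with $\beta\geq0$. If $\beta\geq1$, there is no boundary condition to choose. If $0<\beta<1$, the only eigenvectors of $T$ are the multiples of $f_\beta$ and of $f_{-\beta}$. If $\beta=0$, they are the multiples of $f_0$, because the second solution contains a logarithm. In every case (d) holds.

\subsection{Whole line case}

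Let $\check y_k$ and $\check s_k$ be the solutions and multipliers of $\check V(x)=V(-x)$. For $k=0,\pm1$, put $v_k(x)=\check y_k(-x)$ for $x<-R$, and continue these solutions along the real axis. The eigenvalues are the zeros of $D=W(v_0,y_0)$. Define
\[
F=W(v_1-\eta v_{-1},\,y_1-\eta y_{-1}).
\]
Eq.~(\ref{three}), applied to $V$ and to $\check V$, shows that
\[
F=-\eta\,s_0\check s_0D\qquad\text{on } b+\mathbb{Z}.
\]
Thus $F$ vanishes at the eigenvalues in $b+\mathbb{Z}$. Lemmas \ref{wkb}(ii) and \ref{blaschke}, applied to $\Gamma(3/4+\lambda)^2F$, give $F=0$.

It follows that $s_0\check s_0$ vanishes at every point of $b+\mathbb{Z}$ below the spectrum. At least one of $s_0$ and $\check s_0$ then satisfies the hypothesis of Proposition \ref{key}. So $V$ or $\check V$ is a descendant. Descendants are even, so $V=\check V$. This completes the proof of (c)$\Rightarrow$(d).

\subsection{Spectrum of a descendant}

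Assume (d), first on the half-line. Take $f=f_\beta$, so that $Tf=e^{-i\pi(\beta+1/2)}f$. Then
\[
d_1=W(f,Ty_{-1})=-W(T^{-1}f,y_{-1})=-ie^{i\pi\beta}d_{-1},
\]
and Eq.~(\ref{d1}) holds with $b=(1+\beta)/2$. For large positive $\lambda$ we have $s_0\neq0$. We also have $d_1\neq0$ there, since otherwise $f$ would be proportional to both of the independent solutions $y_{\pm1}$. The large eigenvalues are therefore exactly the large points of $b+\mathbb{Z}$.

On the line, $V$ is even and regular at the origin. Its spectrum is the union of those of $H_{1/2}[V]$ and $H_{-1/2}[V]$, which eventually fill $3/4+\mathbb{Z}$ and $1/4+\mathbb{Z}$ in the variable $\lambda$. In both cases (a) holds, and Theorem \ref{T1} is proved.

\section{Strictly equidistant spectra}

We now prove Theorem \ref{T2}. The listed operators have equidistant spectra, by Proposition \ref{direct} and the classical result for the harmonic oscillator. Conversely, suppose that the spectrum is equidistant, and normalize $H$ as in Theorem \ref{T1}(d).

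\subsection{Half-line case}

The eigenvalues are $\lambda_n=\lambda_0+n$, and Eqs.~(\ref{d1}) and (\ref{d0}) hold with $b=\lambda_0$. We determine the zeros of $d_1$.

The functions $d_0$ and $d_1$ have no common zero, because $f\neq0$ and $y_0,y_1$ are independent. By Eq.~(\ref{d0}), the zeros of $d_1$ are then simple and lie in $-b+\mathbb{Z}$. All sufficiently negative points of this progression are zeros, since $s_1\neq0$ there.

Next we use the positivity of the norms. At $\lambda_n$ write $f=\gamma_ny_0$, with $\gamma_n$ real and nonzero. The residues of $-fy_0/d_0$ all have the same sign, while the derivatives $\partial_\lambda d_0(\lambda_n)$ alternate in sign. So the $\gamma_n$ alternate in sign. By Eq.~(\ref{W01}),
\[
\frac{d_1(\lambda_n)}{d_1(\lambda_0)}=(-1)^n\frac{\gamma_n}{\gamma_0}>0 .
\]
On the real axis $\overline{d_1}=d_{-1}=d_1/\eta$, so the function $d_1/d_1(\lambda_0)$ is real. It therefore has an even number of zeros in each interval $]\lambda_n,\lambda_{n+1}[$. Such an interval contains at most one point of $-b+\mathbb{Z}$, hence no zero.

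All the zeros of $d_1$ are thus smaller than $\lambda_0$. Write the largest as $\lambda_0-\alpha-1$, with $\alpha>-1$. The zeros are then the points $\lambda_0-(n+\alpha+1)$ with $n\geq0$ and $n\notin\mathbf{n}$, where $\mathbf n$ is a finite set of positive integers.

By Eq.~(\ref{d1}), the divisor of $s_0$ consists of these points together with the points $\lambda_0-(n+1)$, $n\geq0$. In the $E$-plane this is the divisor (\ref{ZL1}) translated by $E_0$. Lemma \ref{unique} gives
\[
V=V_\alpha^{\mathbf n}+E_0 .
\]
The operators $H-E_0$ and $H_{\alpha+m}[V_\alpha^{\mathbf n}]$ have the same potential and the common eigenvalue $0$. They share the corresponding eigenfunction, and hence the boundary condition.

Finally, the conditions $I=\,]0,+\infty[$, $V\sim x^2$ and $E_0=0$ fix the representative of an equivalence class. As $0\notin\mathbf n$, the divisor (\ref{ZL1}) determines $\alpha$ and $\mathbf n$. This proves the uniqueness.

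\subsection{Whole line case}

Here $V$ is a descendant of some $V_\alpha$ and is regular at the origin, so $\alpha\in1/2+\mathbb{Z}$ by Lemma \ref{desc}. By Eq.~(\ref{iso}) and Lemma \ref{step}, $\Lambda=Z_0(V)+Z_1(V)$ is a simple two-sided progression of step $2$ in the $E$-plane. All the solutions are meromorphic in $\mathbb{C}$, so $y_2$ is the solution that decays at $-\infty$ on the real axis. Hence $Z_1(V)$ is the spectrum, and $Z_0(V)$ is its complement in $\Lambda$.

If the spectrum is $\{E_0+2n:n\geq0\}$, then $Z_0(V)=Z_0(x^2+E_0-1)$. Lemma \ref{unique} gives $V=x^2+E_0-1$, which completes the proof of Theorem \ref{T2}.

The same argument shows that on the line every potential of Theorem \ref{T1} is determined by its spectrum, up to translation. One may start the chain of Proposition \ref{key} from $x^2+E_0-1$. Its seeds are then the Hermite functions of the missing levels, and $V$ is one of the Krein-Adler extensions described in \cite{ggm}.

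\section{Shape invariance}

Ref.~\cite{grandati} proves that shape invariance is inherited along the chains. The classification makes it a consequence of the spectrum alone.

\begin{corollary}
Every real rational potential with an equidistant spectrum, in the sense of Theorem \ref{T2}, belongs to a translationally shape invariant family. On the half-line, the superpartner of $V_\alpha^{\mathbf n}$ is $V_{\alpha+1}^{\mathbf n}+4$.
\end{corollary}

\begin{pf}
The harmonic case is classical. The ground state of $H_{\alpha+m}[V_\alpha^{\mathbf n}]$ is the image of $x^{\alpha+1/2}e^{-x^2/2}$ under the chain, so its RS function is rational and asymptotic to $x$. By Lemma \ref{step}, the superpartner has the divisor $Z_0(V_\alpha^{\mathbf n})+[0]$. By Eq.~(\ref{ZL1}), this is $Z_0(V_{\alpha+1}^{\mathbf n}+4)$. Lemma \ref{unique} concludes the proof.
\end{pf}

Theorem \ref{T2} also applies to the regular and strictly isospectral chains of \cite{grandati} that contain $L2$ seeds. Each of them yields, up to a constant, a potential $V_\alpha^{\mathbf n}$, in agreement with the equivalences of \cite{odake}.

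\section{Conclusion}

We have shown that the multistep $L1$ extensions, taken in the range $\alpha>-1$, and the harmonic oscillator are the only real rational potentials with an equidistant spectrum. If finitely many levels are allowed to be exceptional, one obtains exactly the regular real descendants of the isotonic oscillator. For a potential growing like $\omega^2x^2/4$, it is enough for this that the levels in one class modulo $2\omega$ have a divergent sum of reciprocals.

We do not know whether infinitely many levels in such a class already suffice. Reality of the potential enters in the first step of Proposition \ref{key}, and complex potentials are not treated here. It would also be natural to look for an analogous spectral characterization of the extensions of the P\"{o}schl-Teller potential.

\end{document}
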